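\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{The Ising Model Restricted to a Layer:\\
Almost Gibbsianness and the Full Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the variational principle for the restriction of the Ising plus phase
to a hyperplane, in every dimension, at every temperature and over all
translation invariant measures. The maximizer is unique. We also prove that the
restriction is almost Gibbsian and find all invariant measures consistent with
its specification. The restricted minus phase is one of them, although the
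relative entropy density between the two restricted phases is twice the surface
tension.
\end{abstract}

\section{Introduction}

The subject of this paper is the law $\nu^+$ of the spins in one
$d$-dimensional layer of the plus phase of the $(d+1)$-dimensional Ising model.
At low temperature $\nu^+$ is not a Gibbs measure \cite{Sch}, \cite{FP}. For
$d=1$ and very low temperature it is weakly Gibbsian \cite{DS}, \cite{MV}, and
in that regime Maes, Redig and Van Moffaert \cite{MRV} proved a variational
principle within a class of tempered, strongly magnetized measures. We remove
the conditions on the dimension, on the temperature and on the measures, and we
show that $\nu^+$ is the only maximizer.

Two questions motivate this work. The first is how much of the thermodynamic
formalism survives the restriction. For $d=1$ and very low temperature,
Fern\'andez, Le Ny and Redig \cite{FLR} showed that a measure with zero relative
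entropy density with respect to $\nu^+$ is consistent with the specification of
$\nu^+$. They also pointed out that this density was not known to exist for the
restricted minus phase $\nu^-$. K\"ulske, Le Ny and Redig \cite{KLR} obtained a
formula for relative entropy densities of generalized Gibbs measures, under a
continuity assumption on the specification.

The second question is whether the conditional probabilities of $\nu^+$ are
almost surely continuous, that is, whether $\nu^+$ is almost Gibbsian. This is
known when the Ising model has a single Gibbs state \cite{FP}. At phase
coexistence it was conjectured at the end of \cite{MRV}, where it was also left
open whether $\nu^+$ and $\nu^-$ have a common specification. Bethuelsen and
Conache \cite{BC} record the problem as open and prove a one-sided analogue for
$d=1$. Van Enter and Shlosman \cite{ES} prove one-sided continuity everywhere,
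for $d=1$ and low temperature. We prove the two-sided conjecture in all
dimensions and at all temperatures.

Both questions are related to wetting. For a homogeneous wall, Fr\"ohlich and
Pfister \cite{FrP} compared the difference of the two wall free energies with
the surface tension and linked this to uniqueness of the half-space state. We
find that a wall sampled from $\nu^+$ is completely wetted by the plus phase.
The reason is that such a wall is not exponentially unlikely in a thick slab
containing an interface.

Section 2 fixes the notation. Section 3 describes the model and states the
results. Section 4 contains the main estimates and the proofs of the results on
the specification. Section 5 treats the variational principle.

\section{Definitions and Notations}

\subsection{Configuration space}

Let $d\geq1$, $\Omega=\{+1,-1\}^{\Z^d}$ and $\Omega_A=\{+1,-1\}^A$, with the
pointwise order $\preceq$ and the shifts $(\theta_i\xi)(j)=\xi(i+j)$. The
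constant configurations are written $+$ and $-$. The configuration $\xi^A$
equals $\xi$ on $A$ and $+$ elsewhere. The set of translation invariant
probability measures on $\Omega$ is $\T$.

The letters $V$ and $B$ stand for cubes in $\Z^d$, and $\lim_V$ means that the
side of $V$ tends to infinity. Errors $o(|V|)$ refer to this limit, with all
other parameters fixed. For a measure $\rho$ on $\Omega$ and $\xi\in\Omega_V$
we write $\rho(\xi)$ for the probability of the corresponding cylinder, and
$\|\cdot\|_V$ is the maximum norm on $\Omega_V$. For a local function $f$ we let
$F_V$ be the sum of those translates of $f$ that depend only on spins in $V$.

\subsection{Specifications and entropies}

For a specification $\Gamma=\{\gamma_A\}$ we denote by $\G(\Gamma)$ the set of
probability measures $\rho$ with $\rho\gamma_A=\rho$ for all finite $A$. A
configuration is a {\em continuity point} of $\Gamma$ if $\gamma_A(f|\cdot)$ is
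continuous there for all finite $A$ and all local $f$. A measure is {\em almost
Gibbsian} if it is consistent with a specification whose continuity points have
full measure.

The entropy and the relative entropy in $V$ are
\[
S_V(\rho)=-\sum_{\xi\in\Omega_V}\rho(\xi)\log\rho(\xi),\qquad
S_V(\rho|\pi)=\sum_{\xi\in\Omega_V}\rho(\xi)\log\frac{\rho(\xi)}{\pi(\xi)} .
\]
Their limits after division by $|V|$ are denoted $s(\rho)$ and $s(\rho|\pi)$.
The first exists and is affine on $\T$. For a function $F$ on $\Omega_V$ we have
the entropy inequality
\begin{equation}\label{ent}
\rho(F)\leq S_V(\rho|\pi)+\log\pi(e^F).
\end{equation}

\section{The restricted Ising model}

\subsection{The model}

Fix $\beta>0$ and $h\geq0$, and give spin configurations on $\Z^{d+1}$ the
weight $\exp[\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x]$.
Sites are written $x=(i,k)$ with $i\in\Z^d$, $k\in\Z$. The spin field is $X$,
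and $X_k=X(\cdot,k)\in\Omega$ is its $k$-th layer. Let $\mu^\pm_\Lambda$ be the
Gibbs measure in $\Lambda$ with $\pm$ boundary condition, defined as a monotone
limit if $\Lambda$ is infinite. The phases are $\mu^\pm=\mu^\pm_{\Z^{d+1}}$, and
$\nu^\pm$ is the law of $X_0$ under $\mu^\pm$. These measures are mixing. We
speak of {\em coexistence} if $\mu^+\neq\mu^-$, which forces $h=0$. All
conditional probabilities of a single spin are bounded below by a constant
$c>0$. We refer to \cite{FV}, \cite{Geo} for these facts and for the FKG
inequalities.

Let $\Lambda_n=[-n,n]^{d+1}$ and $V_n=[-n,n]^d$. For $\omega\in\Omega$ and
finite $A$ put
\begin{align*}
\mu^{\pm,\omega}&=\lim_n\mu^\pm_{\Lambda_n}
 (\,\cdot\,|X_0=\omega\text{ on }V_n),\\
\gamma^\pm_A(\xi|\omega)&=\lim_n\mu^\pm_{\Lambda_n}
 (X_0=\xi\text{ on }A\,|\,X_0=\omega\text{ on }V_n\setminus A).
\end{align*}
On non-decreasing local functions these limits are decreasing for $+$ and
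increasing for $-$, and the $+$ limit dominates the $-$ limit. Under
$\mu^{\pm,\omega}$ the two half-spaces are independent and, up to reflection,
identically distributed. Fern\'andez and Pfister \cite{FP} showed that the
kernels $\gamma^\pm_A$ form monotone specifications $\Gamma^\pm$, that
$\nu^\pm\in\G(\Gamma^\pm)$, and that
\begin{equation}\label{dis}
\mu^\pm=\int\nu^\pm(d\omega)\,\mu^{\pm,\omega}.
\end{equation}
We write $\Gamma=\Gamma^+$ and $\gamma_A=\gamma_A^+$. This is the specification
used in \cite{MRV}. It is right-continuous:
$\gamma_A(\xi|\omega^{V_n})\to\gamma_A(\xi|\omega)$.

We shall use four further known facts.
\begin{description}
\item[(F1)] Let $Z(\xi,\eta)$ be the partition function of a finite Ising
ferromagnet in which two disjoint sets of spins are frozen to $\xi$ and $\eta$.
If $\eta\preceq\eta'$, then $Z(\xi,\eta')/Z(\xi,\eta)$ is non-decreasing in
$\xi$. This follows from FKG, since the ratio is the mean of a non-decreasing
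function in the system with frozen spins $\xi,\eta$.

\item[(F2)] For finite $\Lambda$, $A\subset\Lambda$ and $x\in\Lambda$,
\[
\mu^+_\Lambda(X(x)|+\text{ on }A)-\mu^+(X(x)|+\text{ on }A)
\leq\mu^+_\Lambda(X(x))-\mu^+(X(x)).
\]
Indeed, add to $\mu^+_{\Lambda_n}$ a field $s\geq0$ on
$\Lambda_n\setminus\Lambda$ and a field $t\geq0$ on $A$. By the GHS inequality
\cite{GHS} the mixed derivative of the mean of $X(x)$ is non-positive. Integrate
over $s,t\in[0,\infty)$ and let $n\to\infty$.

\item[(F3)] Every translation invariant Gibbs state is a convex combination of
$\mu^+$ and $\mu^-$ \cite{Bod}, \cite{Rao}. For $d=1$ this holds for every Gibbs
state \cite{Aiz}, \cite{Hig}.

\item[(F4)] Let $h=0$ and $\Lambda=V\times(-L,L)$. Denote by $\mp$ the boundary
condition equal to $-1$ for $k>0$ and to $+1$ for $k\leq0$. Then
$|V|^{-1}\log(Z^+_\Lambda/Z^\mp_\Lambda)$ converges to the {\em surface tension}
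$\tau$ when $L$ and the side of $V$ tend to infinity, at any relative speed
\cite{MMR}. At coexistence $\tau>0$ \cite{LP}.
\end{description}

\subsection{The telescoping potential}

We recall the potential of \cite{MRV}. Order $\Z^d$ lexicographically, and let
$K=\{j\leq0\}$ and $K_m=\{j\leq0:|j|\leq m\}$, where $|j|$ is the $\ell^1$ norm.
Put
\begin{equation}\label{phi}
\varphi(\xi)=\log\frac{\gamma_{\{0\}}(+|\xi^K)}{\gamma_{\{0\}}(\xi(0)|\xi^K)} .
\end{equation}
The translation invariant potential $U$ is given by
$U(K_0,\xi)=\varphi(\xi^{K_0})$ and
\[
U(K_m,\xi)=\varphi(\xi^{K_m})-\varphi(\xi^{K_{m-1}}),\qquad m\geq1,
\]
and it vanishes on sets that are not translates of some $K_m$. Its energy per
site, its Hamiltonian with plus boundary condition and its partition function
are
\[
f_U=\sum_{A\ni0}\frac{U(A,\cdot)}{|A|},\qquad
H_V(\xi)=\log\frac{\gamma_V(+|+)}{\gamma_V(\xi|+)},\qquad
Z_V=\frac1{\gamma_V(+|+)} .
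\]
For $d=1$, $H_V$ is also the Hamiltonian with free boundary condition.

\subsection{Results}

We first recall the result that we extend. Let $d=1$, and let $\mathcal M$
consist of those $\rho\in\T$ with the following property: for some threshold
larger than $8/9$, the length beyond which the average spin to the left and to
the right of the origin stays above the threshold has an exponential tail.

\begin{theorem}[Maes, Redig, Van Moffaert, \cite{MRV}]
Let $d=1$, $h=0$ and let $\beta$ be large. The pressure
$P(U)=\lim_V|V|^{-1}\log Z_V$ is the supremum of $s(\rho)-\rho(f_U)$ over
$\rho\in\mathcal M$, and $\nu^+$ attains it. A maximizer that satisfies an
additional exponential moment bound belongs to $\G(\Gamma)$.
\end{theorem}

The moment bound was removed in \cite{FLR}. The next three theorems hold for all
$d\geq1$, $\beta>0$ and $h\geq0$.

\begin{theorem}[Almost Gibbsianness]\label{almost}
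The set $\Omega_c=\{\omega:\mu^{+,\omega}=\mu^{-,\omega}\}$ consists of
continuity points of $\Gamma$, and $\nu^+(\Omega_c)=\nu^-(\Omega_c)=1$. Both
$\nu^+$ and $\nu^-$ belong to $\G(\Gamma)$ and are almost Gibbsian.
\end{theorem}

\begin{theorem}[Consistent measures]\label{class}
The set $\G(\Gamma)\cap\T$ consists exactly of the convex combinations of
$\nu^+$ and $\nu^-$. For $d=1$ the same is true of $\G(\Gamma)$.
\end{theorem}

\begin{theorem}[Variational principle]\label{vp}
\mbox{}
\begin{enumerate}
\item The pressure $P(U)$ exists. For every $\rho\in\T$ we have
$f_U\in L^1(\rho)$ and $e_\rho:=\rho(f_U)=\lim_V|V|^{-1}\rho(H_V)$. The map
$\rho\mapsto e_\rho$ is weakly continuous on $\T$. The relative entropy density
exists, and
\begin{equation}\label{formula}
s(\rho|\nu^+)=P(U)-s(\rho)+e_\rho .
\end{equation}
\item $P(U)=\max_{\rho\in\T}[s(\rho)-e_\rho]$. Moreover, for every local $f$,
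\begin{equation}\label{dual}
\lim_V\frac1{|V|}\log\nu^+(e^{F_V})=\sup_{\rho\in\T}\,[\rho(f)-s(\rho|\nu^+)].
\end{equation}
\item The only maximizer of $s(\rho)-e_\rho$ in $\T$ is $\nu^+$. At coexistence,
\[
s(\nu^-|\nu^+)=s(\nu^+|\nu^-)=2\tau>0 .
\]
\item For either sign, for $\nu^\pm$-almost every $\omega$ and for all
$\rho\in\T$,
\[
\lim_n\frac1{|V_n|}S_{V_n}(\rho|\gamma_{V_n}(\cdot|\omega))=s(\rho|\nu^\pm).
\]
\end{enumerate}
\end{theorem}

{\bf Remark 1:} The last subsection of \cite{MRV} lists two assertions that
cannot both hold: that $\nu^-\in\G(\Gamma)$, and that
$|V|^{-1}S_V(\nu^+|\nu^-\gamma_V)\to0$. The first is true. The limit in the
second is $2\tau$.

{\bf Remark 2:} The classical equivalence of $\rho\in\G(\Gamma)$ with
$s(\rho|\nu^+)=0$ thus holds on $\T$ if and only if there is no coexistence. The
statement that always holds is that an ergodic $\rho$ is in $\G(\Gamma)$ if and
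only if $s(\rho|\nu^+)=0$ or $s(\rho|\nu^-)=0$.

\section{Proofs}

We compare the restricted measures with the middle layer of a slab. For
$\xi,\eta\in\Omega_V$ let
$E(\xi)=\beta\sum_{\langle ij\rangle\subset V}\xi(i)\xi(j)+h\sum_{i\in V}\xi(i)$,
and define the symmetric transfer matrix
\[
T(\xi,\eta)=\exp\Big[\tfrac12E(\xi)+\beta\sum_{i\in V}\xi(i)\eta(i)
+\tfrac12E(\eta)\Big].
\]
Then
\begin{equation}\label{pi}
\pi_L(\xi|\eta,\eta')=\frac{T^L(\eta,\xi)\,T^L(\xi,\eta')}{T^{2L}(\eta,\eta')}
\end{equation}
is the law of $X_0$ in $V\times(-L,L)$ with $\eta$ on layer $L$, $\eta'$ on
layer $-L$, and free lateral boundary. Any other lateral boundary condition
changes partition functions, and hence (\ref{pi}), by a factor $e^{o(|V|)}$,
uniformly in all configurations.

\subsection{A uniform comparison}

\begin{proposition}\label{unif}
For every $\eps>0$ there is an $r$ such that, for all cubes $V$ of side at least
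$r$, all $\Lambda\supset V\times(-r,r)$ and all $\xi\in\Omega_V$,
\[
\Big|\log\frac{\mu^+_\Lambda(X_0=\xi\text{ on }V)}{\nu^+(\xi)}\Big|\leq\eps|V| .
\]
\end{proposition}

{\bf Proof:} We may take $\Lambda$ finite. For $\Lambda_n\supset\Lambda$, let
$Z(\xi,\eta)$ be the partition function of $\mu^+_{\Lambda_n}$ with $\xi$ on
$V\times\{0\}$ and $\eta$ on $\Lambda_n\setminus\Lambda$. The ratio of the
probabilities of $\xi$ under $\mu^+_\Lambda$ and $\mu^+_{\Lambda_n}$ is
proportional to $Z(\xi,+)/\sum_\eta Z(\xi,\eta)$. By (F1), letting $n\to\infty$,
the ratio in the proposition is non-decreasing in $\xi$. So we need only an
upper bound at $\xi=+$ and a lower bound at $\xi=-$.

For $\xi=+$, reveal the spins of $V\times\{0\}$ one at a time and apply (F2) to
each pair of conditional probabilities. The logarithm of the ratio is at most
\[
\frac1{2c}\sum_{i\in V}\big[\mu^+_\Lambda(X(i,0))-\mu^+(X(i,0))\big].
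\]
The summand tends to zero with growing distance from $(i,0)$ to $\Lambda^c$,
uniformly in $\Lambda$. Hence this expression is at most $\eps|V|$ for large
$r$.

For $\xi=-$, let $a=\limsup_V|V|^{-1}\log\nu^+(-\text{ on }V)\in[\log c,0]$ and
let $\eps'>0$. Choose a cube $B$, and then a finite box
$\Lambda_B\supset B\times\{0\}$, such that
$\mu^+_{\Lambda_B}(X_0=-\text{ on }B)>e^{(a-\eps')|B|}$. For large $r$ we can
cover all but $\eps'|V|$ sites of $V$ by disjoint translates of $B$ in $V$ whose
translates of $\Lambda_B$ lie in $\Lambda$. FKG and monotonicity in the volume
give
\[
\mu^+_\Lambda(X_0=-\text{ on }V)\geq c^{\eps'|V|}e^{(a-\eps')|V|}.
\]
Also $\nu^+(-\text{ on }V)\leq e^{(a+\eps')|V|}$ for large $r$. Taking $\eps'$
small finishes the proof.
\QED

We draw three consequences. The choice
$\Lambda=\Z^{d+1}\setminus(V^c\times\{0\})$ gives
\begin{equation}\label{vac}
\|\log\gamma_V(\cdot|+)-\log\nu^+\|_V=o(|V|).
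\end{equation}
The choice $\Lambda=V\times(-L,L)$ gives
\begin{equation}\label{slab}
\delta_L:=\limsup_V\frac1{|V|}\|\log\pi_L(\cdot|+,+)-\log\nu^+\|_V
\longrightarrow0\qquad(L\to\infty).
\end{equation}
Finally, given $\eps>0$, for every large enough cube $B$ and every grid
$\{B_j\}$ of translates of $B$ that tiles $\Z^d$,
\begin{equation}\label{add}
\limsup_V\frac1{|V|}\max_{\xi\in\Omega_V}
\Big|\log\nu^+(\xi)-\sum_{B_j\subset V}\log\nu^+(\xi_{B_j})\Big|\leq\eps .
\end{equation}
To see this, fix $L$ with $\delta_L<\eps/3$. Removing a site changes
$\log\nu^+(\xi)$ by at most $|\log c|$, so we may assume that $V$ is a union of
tiles. Deleting the bonds between the columns over different tiles turns
$\pi_L(\cdot|+,+)$ into the product of the corresponding measures for the tiles.
It changes the logarithm by $O(L|V|/b)$, where $b$ is the side of $B$. Now apply
(\ref{slab}) to $V$ and to each tile, with $b$ large.

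\subsection{The surface tension}

In this subsection $h=0$. For $\xi\in\Omega_V$ define
\[
\Delta_V(\xi)=\frac12\log\frac{\nu^+(\xi)}{\nu^-(\xi)},\qquad
D_L(\xi)=\log\frac{T^L(\xi,+)}{T^L(\xi,-)} .
\]
The function $\Delta_V$ is odd, and it is non-decreasing by (F1). By spin flip
symmetry, $2D_L(\xi)=\log[\pi_L(\xi|+,+)/\pi_L(-\xi|+,+)]$ and
$\nu^-(\xi)=\nu^+(-\xi)$. Hence (\ref{slab}) gives
\begin{equation}\label{DD}
\|D_L-\Delta_V\|_V\leq(\delta_L+o(1))|V| .
\end{equation}

\begin{proposition}\label{tension}
We have
\begin{equation}\label{wet}
\lim_V\frac{\Delta_V(+)}{|V|}=\lim_V\frac{\nu^+(\Delta_V)}{|V|}=\tau .
\end{equation}
In particular $s(\nu^+|\nu^-)=s(\nu^-|\nu^+)=2\tau$. Moreover, with
$\eps_L=2\delta_L+\delta_{2L}$,
\begin{equation}\label{cheap}
S_V(\nu^+|\pi_L(\cdot|-,+))\leq(\eps_L+o(1))|V| .
\end{equation}
\end{proposition}

{\bf Proof:} For $\Lambda=V\times(-L,L)$ we have
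$D_{2L}(+)=\log(Z^+_\Lambda/Z^\mp_\Lambda)+o(|V|)$. So the first limit in
(\ref{wet}) equals $\tau$, by (\ref{DD}) and (F4). Next, (\ref{pi}) gives the
identity
\[
\log\frac{\pi_L(\xi|+,+)}{\pi_L(\xi|-,+)}=D_L(\xi)-D_{2L}(+).
\]
Integrating it against $\nu^+$ and using (\ref{slab}) and (\ref{DD}), we find
\[
S_V(\nu^+|\pi_L(\cdot|-,+))+\big[\Delta_V(+)-\nu^+(\Delta_V)\big]
\leq(\eps_L+o(1))|V| .
\]
Both terms on the left are non-negative, so each obeys the bound. For the first
term this is (\ref{cheap}). The second does not depend on $L$ and is therefore
$o(|V|)$, which proves (\ref{wet}). Finally,
$S_V(\nu^-|\nu^+)=S_V(\nu^+|\nu^-)=2\nu^+(\Delta_V)$.
\QED

\subsection{Almost Gibbsianness}

We glue a minus state above the layer to a plus state below it, along a
configuration sampled from $\nu^+$. By (\ref{cheap}) this costs little entropy.
As in the classical variational principle, the DLR equations on the layer must
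then hold approximately.

\medskip
{\bf Proof of Theorem \ref{almost}:} We first show that $\nu^\pm(\Omega_c)=1$.
Without coexistence this follows from (\ref{dis}), since $\mu^{+,\omega}$
dominates $\mu^{-,\omega}$. So let $h=0$, and put
\[
M(x)=\tanh\Big(\beta\sum_{y\sim x}X(y)\Big).
\]
Fix $1\leq r<L$ and let $\Lambda=V\times(-L,L)$. Let $Q$ be the measure under
which $X_0$ has law $\nu^+$ on $V$, and the other spins have the same
conditional law as under $\mu^\mp_\Lambda$. The relative entropy $S$ of $Q$ with
respect to $\mu^\mp_\Lambda$ equals that of the marginals on $V\times\{0\}$.
Thus $S\leq(\eps_L+o(1))|V|$ by (\ref{cheap}).

Let $W$ be the set of $i$ with even coordinate sum and $i+V_r\subset V$, and let
\[
Y=\sum_{i\in W}\big[X(i,0)-M(i,0)\big].
\]
Under $\mu^\mp_\Lambda$, given the spins outside $W\times\{0\}$, the summands
are independent and centered, and each has a range of length $2$. Hence
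$\mu^\mp_\Lambda(e^{tY})\leq e^{t^2|W|/2}$. The entropy inequality, optimized
over $t>0$, gives $Q(Y)\leq\sqrt{2|W|S}$. Since $|W|/|V|\to1/2$,
\begin{equation}\label{QY}
\limsup_V\frac{Q(Y)}{|W|}\leq2\sqrt{\eps_L}.
\end{equation}

We now bound $Q(Y)$ from below. Let $G_r(\omega)$ be the mean of $M(0)$ when
$X_0=\omega$, the upper half-space is distributed as under $\mu^{-,\omega}$, and
the lower one is independently distributed as under
$\mu^+_{\Lambda_r}(\cdot|X_0=\omega\text{ on }V_r)$. Under $Q$, given
$X_0=\omega$ on $V$, the two halves of $\Lambda$ are independent. The upper half
has minus boundary condition off the layer, so it is dominated by
$\mu^{-,\omega}$. For $i\in W$, the lower half is dominated by the measure with
plus boundary condition outside $(i,0)+\Lambda_r$ and $\omega$ on the layer. By
translation invariance of $\nu^+$ we get $Q(M(i,0))\leq\nu^+(G_r)$. On the other
hand, the DLR equation and (\ref{dis}) give
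\[
Q(X(i,0))=\mu^+(X(0))=\mu^+(M(0))=\int\nu^+(d\omega)\,\mu^{+,\omega}(M(0)).
\]
Insert both in (\ref{QY}), and let $L\to\infty$ and then $r\to\infty$. With
$G=\lim_rG_r$ we obtain
\[
\int\nu^+(d\omega)\,\big[\mu^{+,\omega}(M(0))-G(\omega)\big]\leq0 .
\]
The two terms in the integrand differ only through the law of $X(0,1)$, and
$M(0)$ is strictly increasing in that spin. So the integrand is at least a
positive constant times $\mu^{+,\omega}(X(0,1))-\mu^{-,\omega}(X(0,1))\geq0$.
This difference therefore vanishes for $\nu^+$-almost every $\omega$.

For such an $\omega$, couple $\mu^{-,\omega}$ and $\mu^{+,\omega}$
monotonically. If the means of $X(x)$ agree at a site $x$ off the layer, then so
do the means of $M(x)$, by the DLR equation. The coupled fields then agree
almost surely at all neighbours of $x$. Starting from $(0,1)$ we reach the whole
upper half-space, and the lower one follows by reflection. Thus
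$\nu^+(\Omega_c)=1$. As $\Omega_c$ is invariant under the spin flip, also
$\nu^-(\Omega_c)=1$.

It remains to pass to the specification, now for any $h\geq0$. As a function of
$\xi$, the kernel $\gamma^\pm_A(\xi|\omega)$ is proportional to the
$\mu^{\pm,\omega}$-mean of the Boltzmann factor for replacing $\omega$ by $\xi$
on $A\times\{0\}$. Hence $\gamma_A^+=\gamma_A^-$ on $\Omega_c$, and
$\nu^-\gamma_A=\nu^-\gamma^-_A=\nu^-$. For local non-decreasing $f$, the
function $\gamma^+_A(f|\cdot)$ is upper semicontinuous, and it dominates the
lower semicontinuous function $\gamma^-_A(f|\cdot)$. Both are therefore
continuous wherever they agree. Such $f$ span the local functions.
\QED

\subsection{Symmetric boundary conditions}

The next criterion will identify both the consistent measures and the
maximizers. Its proof is a transfer matrix form of the usual reflection
positivity argument, cf.\ \cite{FILS}.

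\begin{proposition}\label{sym}
Let $\rho\in\T$. Suppose that for every $\eps>0$ there is an $L>1/\eps$ with the
following property: for arbitrarily large cubes $V$, some convex combination
$\pi$ of the measures $\pi_L(\cdot|\eta,\eta)$, $\eta\in\Omega_V$, satisfies
$S_V(\rho|\pi)\leq\eps|V|$. Then $\rho$ is a convex combination of $\nu^+$ and
$\nu^-$.
\end{proposition}

{\bf Proof:} Let $\lambda=\|T\|$ be the largest eigenvalue of $T$ and $\psi$ its
positive unit eigenvector. Ratios of entries of $T$ are $e^{O(|V|)}$, and hence
so are ratios of entries of $\psi=T\psi/\lambda$. Thus
$\psi(\eta)^2\geq e^{-C|V|}$, with $C$ depending only on $d,\beta,h$. By the
spectral theorem the sequence $a_k=\lambda^{-2k}T^{2k}(\eta,\eta)$ is
log-convex, with $a_0=1$ and $a_k\geq\psi(\eta)^2$. Therefore
\[
(a_L/a_{L-1})^L\geq a_L\geq e^{-C|V|}.
\]
Let $f$ be local and $t$ real, and regard $e^{tF_V}$ as a diagonal matrix. With
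$v=T^{L-1}(\cdot,\eta)$ we have $\|v\|^2=\lambda^{2L-2}a_{L-1}$, so that
\begin{equation}\label{rp}
\pi_L(e^{tF_V}|\eta,\eta)
=\frac{\langle v,Te^{tF_V}Tv\rangle}{\lambda^{2L}a_L}
\leq e^{C|V|/L}\,\frac{\|Te^{tF_V}T\|}{\lambda^2}.
\end{equation}
The same bound holds for convex combinations over $\eta$.

By the Perron--Frobenius theorem,
$\|Te^{tF_V}T\|=\lim_n[(Te^{tF_V}T)^n(+,+)]^{1/n}$. Hence
$q(t)=\lim_V|V|^{-1}\log\|Te^{tF_V}T\|$ exists. It is the pressure, per two
sites, of the Ising model on $\Z^{d+1}$ with the translates of $tf$ added to the
exponent on every second layer. From (\ref{ent}), (\ref{rp}) and the hypothesis
we get
\begin{equation}\label{tangent}
t\rho(f)\leq q(t)-q(0)\qquad\text{for all real }t .
\end{equation}

The one-sided derivatives of the convex function $q$ at $0$ are means of
$f(X_0)$ in Ising Gibbs states invariant under $\Z^d\times2\Z$
\cite[Chapter 16]{Geo}. The average of such a state and its vertical shift is
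translation invariant. By (F3) and uniqueness of the extremal decomposition, the
state itself is a convex combination of $\mu^+$ and $\mu^-$.

Consequently, if $\nu^+(f)=\nu^-(f)$, then $q'(0)=\nu^+(f)$, and (\ref{tangent})
forces $\rho(f)=\nu^+(f)$. So on local functions the linear form $\rho-\nu^+$
vanishes on the kernel of $\nu^--\nu^+$. This means that
$\rho=(1-a)\nu^++a\nu^-$ for some real $a$. If $\nu^+\neq\nu^-$, these two
ergodic measures are mutually singular, and so $a\in[0,1]$.
\QED

\subsection{The consistent measures}

{\bf Proof of Theorem \ref{class}:} By Theorem \ref{almost}, convex combinations
of $\nu^+$ and $\nu^-$ are in $\G(\Gamma)$. Conversely, let $\rho\in\G(\Gamma)$
and put $\hat\rho=\int\rho(d\omega)\mu^{+,\omega}$.

\medskip
{\em Step 1: $\hat\rho$ is a Gibbs state.} The single-site DLR equations off the
layer hold for each $\mu^{+,\omega}$. For $x=(i,0)$ let
$w=\exp[-2X(x)(\beta\sum_{y\sim x}X(y)+h)]$. Let $\omega^i$ be $\omega$ flipped
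at $i$, and for a local function $f$ of $X$ let $f^x$ be $f$ composed with the
flip at $x$. The definitions in Section 3.1 give
\[
\frac{\gamma_{\{i\}}(-\omega(i)|\omega)}{\gamma_{\{i\}}(\omega(i)|\omega)}
=\mu^{+,\omega}(w),\qquad
\mu^{+,\omega^i}(f)=\frac{\mu^{+,\omega}(wf^x)}{\mu^{+,\omega}(w)} .
\]
Since $\rho\in\G(\Gamma)$, it follows that
\[
\hat\rho(f)=\int\rho(d\omega)\,\mu^{+,\omega}(w)\,\mu^{+,\omega^i}(f)
=\hat\rho(wf^x).
\]
This is the DLR equation at $x$. The single-site equations imply all the others
\cite[Theorem 1.33]{Geo}.

If $d=1$, or if there is no coexistence, the theorem now follows from (F3) or
from uniqueness. From here on $h=0$ and $\rho\in\T$, so that $\hat\rho$ is
invariant under horizontal translations. We verify the hypothesis of Proposition
\ref{sym}.

\medskip
{\em Step 2: choice of scales.} Fix $\eps>0$. By (\ref{wet}) we can choose $B$
so large that (\ref{add}) holds, $\log2\leq\eps|B|$, and the function
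\[
u=\Delta_B(+)-|\Delta_B|\geq0
\]
satisfies $\nu^+(u)<\eps|B|$. As $u$ is even, $\nu^-(u)=\nu^+(u)$. Every limit
point of the Ces\`aro averages of the vertical translates of $\hat\rho$ is a
translation invariant Gibbs state. By (F3), the Ces\`aro averages of
$\hat\rho(u(X_L))$ converge to $\nu^+(u)$. We can therefore fix $L>1/\eps$ with
\[
\delta_L<\eps,\qquad\hat\rho(u(X_L))\leq\eps|B| .
\]
Let $V$ be a large cube made of $N$ tiles $B_j$. By (\ref{add}) and (\ref{DD}),
\begin{equation}\label{Dadd}
\Big|D_L(\eta)-\sum_j\Delta_B(\eta_{B_j})\Big|\leq3\eps|V|
\qquad\text{for all }\eta\in\Omega_V .
\end{equation}

{\em Step 3: replacing a boundary condition by a pattern of signs.} For
$\eta\in\Omega_V$ let $g=g(\eta)\in\Omega_V$ be $+$ on the tiles with
$\Delta_B(\eta_{B_j})\geq0$ and $-$ on the others. Let $\zeta=\max(\eta,g)$. By
(F1), $\log[T^L(\xi,\zeta)/T^L(\xi,\eta)]$ is non-decreasing in $\xi$. Its
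oscillation in $\xi$ is thus $D_L(\zeta)-D_L(\eta)$. The same holds with $g$ in
place of $\eta$. So the oscillation of $\log[T^L(\xi,\eta)/T^L(\xi,g)]$ is at
most
\[
2D_L(\zeta)-D_L(\eta)-D_L(g)\leq\sum_ju(\eta_{B_j})+12\eps|V|=:R(\eta).
\]
Here we used (\ref{Dadd}), together with $\zeta=+$ on the tiles where $g=+$ and
$\zeta=\eta$ on the others. It follows that
\begin{equation}\label{replace}
\pi_L(\xi|\eta,\eta')\leq e^{R(\eta)+R(\eta')}\,\pi_L(\xi|g(\eta),g(\eta')).
\end{equation}

{\em Step 4: matching the two patterns.} Now let $\eta$ and $\eta'$ be the
restrictions of $X_L$ and $X_{-L}$ to $V$. Put
\[
\Phi=1_{\{g(\eta)=g(\eta')\}}\,e^{-R(\eta)-R(\eta')},\qquad
\pi=\hat\rho\big[\pi_L(\cdot|g(\eta),g(\eta))\big],
\]
and let $A_\xi=\{X_0=\xi\text{ on }V\}$. The DLR equation in $V\times(-L,L)$ and
(\ref{replace}) give
\[
\hat\rho(1_{A_\xi}\Phi)\leq e^{o(|V|)}\pi(\xi).
\]
Given $X_0$, the variables $\eta$ and $\eta'$ are independent and identically
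distributed, and $g$ takes at most $2^N$ values. By Cauchy--Schwarz,
\[
\hat\rho(\Phi|X_0)
=\sum_{g_0}\hat\rho\big(1_{\{g(\eta)=g_0\}}e^{-R(\eta)}\big|X_0\big)^2
\geq2^{-N}\hat\rho\big(e^{-R(\eta)}\big|X_0\big)^2 .
\]
Integrating over $A_\xi$ and using Jensen's inequality,
\[
\hat\rho(1_{A_\xi}\Phi)\geq
2^{-N}\rho(\xi)\exp\big[-2\hat\rho(R(\eta)|A_\xi)\big].
\]
Compare the upper and the lower bound, take logarithms and average over $\xi$
with weights $\rho(\xi)$. The result is
\[
S_V(\rho|\pi)\leq N\log2+2\hat\rho(R(\eta))+o(|V|)\leq(27\eps+o(1))|V| .
\]
As $\eps$ is arbitrary, Proposition \ref{sym} applies.
\QED

\section{Variational Principle}

We prove the four parts of Theorem \ref{vp} in order.

\subsection{Existence of thermodynamic functions}

The function $\varphi$ of (\ref{phi}) is bounded, and it is non-decreasing in
the spins $\xi(j)$, $j<0$. By right-continuity,
$\varphi(\xi^{K_m})\downarrow\varphi(\xi)$. Hence $U(K_m,\cdot)\leq0$ for
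$m\geq1$, and
\[
\sum_{m\geq0}U(K_m,\cdot)=\varphi,\qquad
\sum_{m\geq0}|U(K_m,\cdot)|\leq3\|\varphi\|_\infty .
\]
Exactly $|K_m|$ translates of $K_m$ contain the origin. So for $\rho\in\T$ the
series defining $f_U$ converges absolutely in $L^1(\rho)$, and
$e_\rho=\rho(\varphi)$.

Telescoping in lexicographic order, as in \cite{MRV}, gives
$H_V(\xi)=\sum_{i\in V}\varphi(\theta_i(\xi^V))$. If $i+K_m\subset V$, then
\[
\varphi(\theta_i\xi)\leq\varphi(\theta_i(\xi^V))
\leq\varphi((\theta_i\xi)^{K_m}).
\]
This covers all but $o(|V|)$ sites of $V$. Integrating against $\rho$, and
letting first $V$ and then $m$ grow, we get $|V|^{-1}\rho(H_V)\to e_\rho$.

By (\ref{add}) with $\xi=+$, the quantity $|V|^{-1}\log\nu^+(+\text{ on }V)$
converges. By (\ref{vac}) the pressure exists, and
\begin{equation}\label{press}
P(U)=-\lim_V\frac1{|V|}\log\nu^+(+\text{ on }V).
\end{equation}
Formula (\ref{formula}) now follows from (\ref{vac}) and the identity
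\[
S_V(\rho|\gamma_V(\cdot|+))=\log Z_V-S_V(\rho)+\rho(H_V).
\]
Finally, for $B$ as in (\ref{add}) and all $\rho\in\T$,
\[
\Big|P(U)+e_\rho+\frac1{|B|}\sum_{\xi\in\Omega_B}\rho(\xi)\log\nu^+(\xi)\Big|
\leq\eps .
\]
So $\rho\mapsto e_\rho$ is a uniform limit of continuous functions.
\QED

\subsection{First part of the variational principle}

The left side of (\ref{formula}) is non-negative and vanishes at $\rho=\nu^+$.
This proves that $P(U)=\max_{\rho\in\T}[s(\rho)-e_\rho]$.

In (\ref{dual}), the lower limit of the left side is at least the right side, by
(\ref{ent}). For the converse, let $\rho^B$ be the probability measure on
$\Omega_B$ proportional to $e^{F_B}\nu^+$. Place independent copies of $\rho^B$
on the tiles of a grid and average over the $|B|$ shifts of the grid. This
defines $\bar\rho\in\T$ with $s(\bar\rho)=S_B(\rho^B)/|B|$. Applying (\ref{add})
to each shifted grid gives, as $B$ grows,
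\[
\bar\rho(f)-s(\bar\rho|\nu^+)
=\frac{\rho^B(F_B)-S_B(\rho^B|\nu^+)}{|B|}+o(1)
=\frac{\log\nu^+(e^{F_B})}{|B|}+o(1).
\]
Hence the upper limit of the left side of (\ref{dual}) is at most the right
side.
\QED

\subsection{Second part of the variational principle}

Let $\rho\in\T$ be a maximizer, so that $s(\rho|\nu^+)=0$. By (\ref{slab}),
\[
S_V(\rho|\pi_L(\cdot|+,+))\leq(\delta_L+o(1))|V| .
\]
Proposition \ref{sym} gives $\rho=(1-a)\nu^++a\nu^-$ with $a\in[0,1]$. Without
coexistence this is $\nu^+$. At coexistence,
$s(\nu^-|\nu^+)=s(\nu^+|\nu^-)=2\tau>0$ by Proposition \ref{tension} and (F4).
Since $s(\cdot|\nu^+)$ is affine by (\ref{formula}), we get
$0=s(\rho|\nu^+)=2a\tau$. Thus $a=0$.
\QED

\subsection{Dependence on the boundary condition}

Write $V=V_n$. We prove the stronger statement that
\begin{equation}\label{bc}
\|\log\gamma_V(\cdot|\omega)-\log\nu^\pm\|_V=o(|V|)
\qquad\text{for $\nu^\pm$-almost every }\omega .
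\end{equation}
It suffices to treat the plus sign. Indeed, at coexistence the spin flip then
gives the statement for $\nu^-$ and $\gamma_V^-$, and $\gamma^-_V=\gamma_V$ on
$\Omega_c$.

By (F1), the ratio $\gamma_V(\xi|\omega)/\gamma_V(\xi|+)$ is non-increasing in
$\xi$. In view of (\ref{vac}) we must show that it is at most $e^{o(|V|)}$ at
$\xi=-$ and at least $e^{-o(|V|)}$ at $\xi=+$.

The $\nu^+$-mean of $\gamma_V(-|\omega)$ is $\nu^+(-\text{ on }V)$. By Markov's
inequality and Borel--Cantelli, almost surely
$\gamma_V(-|\omega)\leq n^2\nu^+(-\text{ on }V)$ for large $n$. With (\ref{vac})
this is the first bound.

For the second, fix a cube $B$ and a grid $\{B_j\}$. Put
$p=\nu^+(+\text{ on }B)$ and $p_j=\gamma_V(+\text{ on }B_j|\omega)$ for
$B_j\subset V$. The average of the $p_j$ is the conditional expectation, given
the spins outside $V$, of the fraction of tiles in $V$ on which all spins are
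plus. That fraction tends to $p$ almost surely, by the ergodic theorem. The
conditioning $\sigma$-algebras decrease in $n$, so by Hunt's lemma (dominated
convergence for backward martingales) the average of the $p_j$ also tends to $p$
almost surely.

By FKG, $p_j\leq p+o(1)$ uniformly in $\omega$ as the distance from $B_j$ to
$V^c$ grows. Hence all but a vanishing fraction of the $p_j$ are close to $p$.
All of them are at least $c^{|B|}$. The FKG inequality for
$\gamma_V(\cdot|\omega)$ now gives, almost surely,
\[
\liminf_n\frac1{|V|}\log\gamma_V(+|\omega)
\geq\liminf_n\frac1{|V|}\sum_j\log p_j=\frac{\log p}{|B|}.
\]
By (\ref{press}), as $B$ grows the right side tends to
$-P(U)=\lim_V|V|^{-1}\log\gamma_V(+|+)$. This is the second bound, and
(\ref{bc}) follows.
\QED

\subsection{Open Problem}

Part 4 of Theorem \ref{vp} describes the admissible boundary conditions only up
to null sets, whereas \cite{MRV} gives explicit sets for $d=1$ and large
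$\beta$. We do not know whether (\ref{bc}) holds, with one of the two signs, for
almost every $\omega$ drawn from an arbitrary ergodic measure.

\end{document}
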